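# Continuous symmetry breaking of solitons in dual-core couplers with pure-quartic and all higher even-order dispersions

Claude

*Autonomous unpublished manuscript*

**We study the dual-core Kerr coupler with pure dispersion of any even order $n\ge4$. We prove that, at each power, its ground state is unique up to symmetries and nonlinearly stable. It is symmetric up to a critical power and asymmetric above it. The power increases along the entire asymmetric branch, so the bifurcation is supercritical and is followed by no fold or jump. The asymmetry grows as the square root of the excess power. For pure-quartic solitons, the critical propagation constant lies between 1.79 and 1.86. All results are obtained analytically.**

Spontaneous symmetry breaking (SSB) of solitons is a basic effect in nonlinear couplers. For the quadratic dispersion, the bifurcation point is known exactly [1], the bifurcation is weakly subcritical [2,3], and asymmetric solitons have been observed [4]; see Ref. [5] for a recent review. Fractional diffraction strengthens the subcriticality [6], whereas nonlocal nonlinearity can remove it [7].

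Dispersion engineering has made it possible to create pure-quartic solitons (PQSs) [8,9] and their counterparts of higher even orders [10]. Li, Dong, Mihalache, and Malomed [11] considered PQSs in a coupler. They found numerically that the symmetric PQS undergoes a supercritical bifurcation at $\beta\approx1.82$, and that the computed asymmetric PQSs are stable. To our knowledge, these findings have not been proved, and higher orders have not been treated. Continuation of a branch also does not show whether it represents the ground state. The present work settles these questions for all even $n\ge4$ and all powers.

The model is

$$i\partial_z\Psi_{1,2}-\frac{1}{n!}(i\partial_\tau)^n\Psi_{1,2}+|\Psi_{1,2}|^2\Psi_{1,2}+\Psi_{2,1}=0,\qquad n=4,6,8,\dots,\tag{1}$$

where $n=4$ is the case of Ref. [11]. It conserves the power $P=P_1+P_2$, with $P_j=\int|\Psi_j|^2d\tau$, and the Hamiltonian

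$$E=\sum_j\int\Big(\frac{|\partial_\tau^{n/2}\Psi_j|^2}{n!}-\frac{|\Psi_j|^4}{2}\Big)d\tau-2\,\mathrm{Re}\int\Psi_1\Psi_2^*\,d\tau .$$

The asymmetry is $\Theta=(P_1-P_2)/P$. Solitons $\Psi_j=\psi_je^{i\beta z}$ with $\beta>1$ are written as $\psi_{1,2}=\sqrt{\beta-1}\,[u(t)\pm v(t)]$, where $t=[n!(\beta-1)]^{1/n}\tau$. Real $u,v$ obey

$$H_1u=(u^2+3v^2)u,\qquad H_\omega v=(3u^2+v^2)v,\qquad \omega=\frac{\beta+1}{\beta-1},\tag{2}$$

with $H_s=(i\partial_t)^n+s$. Let $Q$ be a least-action solution of $H_1Q=Q^3$, and let $-\omega_c$ be the lowest eigenvalue of $H_0-3Q^2$. We set

$$\epsilon=\frac1{2n}\le\frac18,\qquad \nu=\omega-1,\qquad\Omega=\omega^{1-\epsilon},\qquad \ell=\omega^{\epsilon}.$$

Below, "unique" means unique up to translations, a common phase, and the exchange of the cores. **For every even $n\ge4$, the following statements hold.**

**(i)** For each $\beta>1$, the soliton with the least action $E+\beta P$ is unique and depends continuously on $\beta$. It is symmetric for $\beta\le\beta_{\rm cr}=(\omega_c+1)/(\omega_c-1)$, and has $\Theta\ne0$ for $\beta>\beta_{\rm cr}$.

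**(ii)** The critical point satisfies $\omega_c>3$ and $2.874\le\omega_c^{1-\epsilon}\le3$. Hence $1.79<\beta_{\rm cr}<1.86$ for $n=4$, and $\beta_{\rm cr}\to2$ as $n\to\infty$.

**(iii)** The power increases from $0$ to $\infty$, with $dP/d\beta>0$ for all $\beta\neq\beta_{\rm cr}$. Just above $P_{\rm cr}=P(\beta_{\rm cr})$, the ratio $|\Theta|/\sqrt{P-P_{\rm cr}}$ lies between two positive constants.

**(iv)** Each of these solitons is the unique minimizer of $E$ at its power, and is orbitally stable in the energy space $H^{n/2}\times H^{n/2}$. The symmetric soliton, continued to $\beta>\beta_{\rm cr}$, is linearly unstable.

The proof uses a spectral-gap estimate that needs no explicit soliton profile. It yields first the uniqueness and then the Vakhitov–Kolokolov (VK) condition [12] in (iii). All decimal bounds are rounded in the safe direction.

We begin with the structure of least-action solitons. Let $N_Q=\int Q^4dt$, and write $\langle\phi\rangle=N_Q^{-1}\int\phi\,dt$, $\|\phi\|^2=\langle|\phi|^2\rangle$, and $T[\phi]=\langle\phi^*T\phi\rangle$ for an operator $T$. The solitons are suitably scaled minimizers of

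$$\frac{(H_1[u]+H_\omega[v])^2}{N},\qquad N=\big\langle|u|^4+|v|^4+4|uv|^2+2\,\mathrm{Re}(u^2v^{*2})\big\rangle .\tag{3}$$

After translations, a normalized minimizing sequence has a subsequence with a nonzero weak limit. The Brezis–Lieb lemma [13] and the strict concavity of the square root make the convergence strong. Thus minimizers exist. They are smooth and decay exponentially, and $u\ne0$ because $\omega>1$.

Following Refs. [14,15], replace the Fourier transforms $\hat u,\hat v$ by the symmetric decreasing rearrangements of their moduli. Each term of $N$ is a fourfold convolution, which does not decrease under this operation [16]. The numerator of (3) decreases strictly unless $|\hat u|,|\hat v|$ are already symmetric decreasing. The rearranged pair therefore solves Eq. (2), which shows that a nonzero $|\hat u|$ or $|\hat v|$ is positive everywhere. Equality in the first two terms of $N$ then makes the continuous phases of $\hat u,\hat v$ affine in the frequency $k$. Equality in the last two terms gives a common center and a relative phase $0$ or $\pi$.

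Up to symmetries, $u$ and $v$ are thus real and even, with transforms that are nonnegative and nonincreasing in $|k|$. The same holds for $Q$. These properties pass to products, so $(1+k^n)\hat u$ and $(\omega+k^n)\hat v$ are nonincreasing too. The Schur test in Fourier space, with weights $\hat u$ and $\hat v$ (cf. Ref. [17]), gives

$$A\equiv H_1-u^2-3v^2\ge0,\qquad B\equiv H_\omega-3u^2-v^2\ge0,$$

the latter if $v\ne0$.

Put $M_u=\|u\|^2$, $M_v=\|v\|^2$, $N_1=H_1[u]$, and $N_2=H_\omega[v]$. Stationarity under multiplication and dilation, and comparison with $(Q,0)$, give

$$N=N_1+N_2\le1,\qquad M_u+\omega M_v=(1-\epsilon)N.\tag{4}$$

We use the norms $\|\phi\|_{(1)}^2=H_1[\phi]$ and $\|\phi\|_{(2)}^2=H_\omega[\phi]/\Omega$. The scaling $\phi\mapsto\ell^{1/2}\phi(\ell^2t)$ carries the first into the second and preserves $\|\phi^2\|$. By the minimality of $Q$, $\|\phi^2\|\le\|\phi\|_{(j)}^2$ for $j=1,2$.

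If $v\ne0$, write $u=\sqrt{x_1}f_1$ and $v=\sqrt{x_2}f_2$ with $\|f_j\|_{(j)}=1$, and let $I_{ij}=\langle f_i^2f_j^2\rangle\le1$. Then

$$I_{11}x_1+3I_{12}x_2=1,\qquad 3I_{12}x_1+I_{22}x_2=\Omega,\qquad N=x_1+\Omega x_2 .\tag{5}$$

Since $N\le1$, the first relation implies

$$\Omega\le3I_{12}\le3,\qquad 1<\ell\le3^{1/7}<1.17 .\tag{6}$$

We also need $U=\langle u^4\rangle$, $x=\|v^2\|/\|u^2\|$, and $c=I_{12}/\sqrt{I_{11}I_{22}}\le1$. In these terms,

$$N_1=U(1+3cx),\qquad N_2=Ux(3c+x),\qquad \nu M_v\le2Ux(c-x),\tag{7}$$

where the inequality is $A[v]\ge0$. In particular, $x<1$ and $x_2/x_1<1/\Omega$.

The gap estimate depends on the number $\gamma=N_QG_1(0)$. Here $G_s$ is the Green function of $H_s$, and $G_1(0)=1/[n\sin(\pi/n)]$. For $n=4$, the trial function $\exp(-t^2/\sqrt{21})$ gives $N_Q\le(64/49)\sqrt\pi\,21^{1/4}$, so $\gamma<1.753$.

For $n\ge6$, we use the dual characterization $N_Q^{-1/2}=\sup_w\int wH_1^{-1}w\,dt\big/(\int|w|^{4/3}dt)^{3/2}$. The choice $w=e^{-t^2/2}$ yields

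$$N_Q\le\frac{(3\pi/2)^{3/2}}{4\mathcal I^2},\qquad \mathcal I=\int_0^\infty\frac{e^{-k^2}dk}{1+k^n}\ge0.7468-\frac{0.96}{n^2}.$$

To obtain the last bound, note that $\mathcal I$ is the mean of $F(s)=\int_0^{e^s}e^{-k^2}dk$ over the centered logistic distribution with variance $\pi^2/(3n^2)$. One has $F(0)>0.7468$ and $F''>-0.58$, the minimum of $F''$ being at $e^{2s}=1+\sqrt3/2$. Consequently, $\gamma<1.65$ for $n=6$ and $\gamma<1.6$ for $n\ge8$.

For real $\phi$, let $\phi_0=(2\pi)^{-1}\int|\hat\phi|dk$. The Cauchy–Schwarz inequality gives $\phi_0^2\le\gamma s^{2\epsilon-1}H_s[\phi]$ for $s>0$. Take $s=1-1/(2\lambda)$, with $\lambda=0.68$, $0.72$, and $0.75$ for $n=4$, $n=6$, and $n\ge8$, respectively. In each case, $4\lambda s^{1-2\epsilon}\ge1$ and $\lambda\gamma\le1.2$. Hence

$$\frac\gamma2\|\phi\|^2+\frac14\phi_0^2\le1.2\,H_1[\phi].\tag{8}$$

We now apply a version of the Birman–Schwinger trace argument [18]. If real even functions $p,r$ are orthonormal in norm $(j)$, Bessel's inequality gives the pointwise bound $p^2+r^2\le K_j$, where

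$$K_1=\frac{N_Q}2[G_1(0)+G_1(2t)],\qquad K_2=\frac{\Omega N_Q}2[G_\omega(0)+G_\omega(2t)].$$

Since $0<\hat G_s\le1/s$, we have $\int\phi^2G_s(2t)dt\le\phi_0^2/(2s)$. Therefore

$$\langle\phi^2K_1\rangle\le\frac\gamma2\|\phi\|^2+\frac{\phi_0^2}4,\qquad \langle\phi^2K_2\rangle\le\frac{\gamma\ell}2\|\phi\|^2+\frac{\phi_0^2}{4\ell}.$$

Let $J_{ij}$ be the supremum of $\langle\phi^2K_j\rangle$ over $\|\phi\|_{(i)}=1$. Combine Eqs. (6) and (8), the scaled version of (8), and the bounds $\|\phi\|\le\|\phi\|_{(1)}$ and $\phi_0^2\le\gamma\ell\|\phi\|^2_{(2)}$. The result is

$$J_{11},J_{22}\le1.2,\quad J_{21}\le\frac{1.2+\gamma(\ell^2-1)/4}{\ell}\le1.2,\quad J_{12}\le\frac{1.2+\gamma(\ell^2-1)/2}{\ell}\le1.304.\tag{9}$$

For even $w$ orthogonal to $f_j$ in norm $(j)$, the pointwise bound gives

$$\langle f_i^2w^2\rangle\le(J_{ij}-I_{ij})\|w\|_{(j)}^2\equiv k_{ij}I_{ij}\|w\|_{(j)}^2 .\tag{10}$$

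To exploit Eq. (10), we show that all $I_{ij}$ are close to 1. The function $R=tQ'+Q/4$ is orthogonal to $Q$ in norm $(1)$, so the same argument gives $H_1[R]\ge5\langle Q^2R^2\rangle$. The identity $(H_1-3Q^2)(tQ')=nH_0Q$ gives $(H_1-3Q^2)[R]=n(1-\epsilon)/4$. Thus $\langle Q^2R^2\rangle\le n(1-\epsilon)/8$.

The unitary dilation $e^{s/2}Q^2(e^st)$ has $s$-derivative $2QR$ at $s=0$. For $Q_\ell=\ell^{1/4}Q(\ell t)$, it follows that

$$c_0\equiv\langle Q^2Q_\ell^2\rangle\ge1-2\langle Q^2R^2\rangle\ln^2\ell\ge1-\frac{\ln^2\Omega}{56}.$$

Further, $1/r_0\equiv\|Q_\ell\|_{(2)}^2=[\epsilon+(1-\epsilon)\sqrt\omega]/\sqrt\Omega$. As a function of $\epsilon$ and $\Omega$, this increases in both, so $1\le1/r_0\le(1+7\cdot3^{4/7})/(8\sqrt3)$ and $r_0>0.9817$.

The pair $(\sqrt{x_1}Q,\sqrt{x_2r_0}\,Q_\ell)$ has the same numerator in (3) as $(u,v)$, so its $N$ cannot be larger. Using $I_{22}\le1$ and $x_2/x_1<1/\Omega$, we find

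$$0\le1-I_{11}\le\frac{6x_2}{x_1}\Big(I_{12}-r_0c_0+\frac{1-r_0^2}{6\Omega}\Big)\le\frac{6x_2}{x_1}(I_{12}-0.958).\tag{11}$$

The last step uses $c_0>0.985$ for $1<\Omega\le2.5$, and $c_0>0.9784$ for $2.5\le\Omega\le3$. Therefore

$$c\ge I_{12}\ge0.958,\quad I_{jj}\ge0.958^2>0.917,\quad k_{jj}\le0.308,\quad k_{21}\le0.253,\quad k_{12}\le0.362.\tag{12}$$

With $e=\sqrt{I_{11}}$, Eq. (11) also gives $2e(1-e)\le6xe(e-0.958)$, that is, $1-e\le0.042\cdot3x/(1+3x)$. Since $3x/(1+3x)\le3/4$, the convexity of $1.2/e^2$ implies

$$k_{11}\le\kappa\equiv\frac{0.2+0.92x}{1+3x}.\tag{13}$$

For real even $a,b$, let $a_\perp,b_\perp$ be their parts orthogonal to $u,v$ in norms $(1),(2)$, respectively. As $Au=Bv=0$, Eqs. (5), (10), and (12) produce the gap estimate

$$A[a]\ge\Big(1-\frac{k_{11}+3cx\,k_{21}}{1+3cx}\Big)H_1[a_\perp]\ge0.638\,H_1[a_\perp],\qquad B[b]\ge0.638\,H_\omega[b_\perp].\tag{14}$$

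Next, we prove uniqueness. Let $f,\tilde f$ be the normalized $j$-th components of two minimizers at the same $\omega$. Let $\theta$ be their angle in norm $(j)$, and put $Z=\sin^2\theta$. We claim that

$$\|\tilde f^2-f^2\|^2\le1.132\,Z.\tag{15}$$

By scaling, we may take $j=1$, and we may assume $\theta>0$. Chebyshev's inequality for the nonincreasing functions $(1+k^n)\hat f$ and $(1+k^n)\hat{\tilde f}$, with weight $1/(1+k^n)$, gives $\cos\theta\ge f(0)\tilde f(0)/\gamma$. Since $\hat f\ge0$, the sharp Hausdorff–Young inequality [19] followed by Hölder's inequality gives $\langle f^4\rangle\le\frac4{3\sqrt3}f(0)^2\|f\|^2$. Hence $\cos\theta>1.299\cdot0.917/1.753$, and $Z<0.539$.

Write $f,\tilde f=p\cos(\theta/2)\pm r\sin(\theta/2)$ with orthonormal $p,r$, and let $m=\langle p^2r^2\rangle$. The left-hand side of (15) equals $4mZ$. Also $m\le1/2$, because $2pr$ is the difference of the nonnegative functions $(p\pm r)^2/2$, whose norms are at most 1. By Eq. (9), $\langle p^4\rangle$ and $\langle r^4\rangle$ do not exceed $1.2-m$. Thus

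$$0.917\le\tfrac12\langle f^4+\tilde f^4\rangle\le1.2-0.6Z+(2Z-1)m .$$

If $Z\ge1/2$, the right-hand side is at most $0.7+0.4Z<0.917$, which is impossible. Hence $Z<1/2$ and $m\le0.283$, proving (15).

Now let $(u,v)$ and $(\tilde u,\tilde v)$ be the two minimizers, with $v\ne0$. If $\tilde v=0$, put $\tilde x_2=0$ and $\tilde f_2=f_2$. Define $q(X,Y)=X^2+6XY+Y^2$. The two values of $N$ coincide, so

$$2A[\tilde u]+2B[\tilde v]=\langle q(\tilde u^2-u^2,\tilde v^2-v^2)\rangle .\tag{16}$$

Set $\zeta=\tilde x_2-x_2$, so that $\tilde x_1-x_1=-\Omega\zeta$, and introduce

$$\lambda_1=\tfrac89\tilde x_1,\quad X_1=\tfrac98(\tilde f_1^2-f_1^2),\quad S_1=-\Omega\zeta f_1^2,$$

$$\lambda_2=\tfrac{8}{9}\tilde x_2/\Omega,\quad X_2=\tfrac98\Omega(\tilde f_2^2-f_2^2),\quad S_2=\zeta f_2^2 .$$

Since $2\cdot0.638>\frac98\cdot1.132$, Eqs. (14)–(16) imply

$$\big\langle\lambda_1X_1^2+\lambda_2X_2^2-q(\lambda_1X_1+S_1,\lambda_2X_2+S_2)\big\rangle\le0 .\tag{17}$$

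With $\alpha_j=1+8\lambda_j$, Eqs. (5) and (12) give

$$\begin{aligned}\Xi&\equiv6\Omega I_{12}-\alpha_2\Omega^2I_{11}-\alpha_1I_{22}\\&=N(9I_{12}^2-I_{11}I_{22})-\tfrac{64}9(\tilde x_1I_{22}+\Omega\tilde x_2I_{11})\ge\big(7.25-\tfrac{64}9\big)N>0 .\end{aligned}$$

As $I_{12}^2\le I_{11}I_{22}$, this forces $\alpha_1\alpha_2<9$. The integrand of (17) is then strictly convex in those $X_j$ for which $\lambda_j>0$. Its pointwise minimum is

$$-\frac{8(\alpha_2S_1^2+6S_1S_2+\alpha_1S_2^2)}{9-\alpha_1\alpha_2}.$$

The left-hand side of (17) is therefore at least $8\zeta^2\Xi/(9-\alpha_1\alpha_2)$. Hence $\zeta=0$, and then $\lambda_jX_j=0$. Equations (14) and (16) now give $(\tilde u,\tilde v)=(u,v)$.

In the remaining case, $v=\tilde v=0$, Eqs. (10), (15), and (16) give $1.6Z\le1.132Z$, so the minimizers coincide again. Uniqueness and compactness imply continuous dependence on $\omega$.

The critical point can now be identified. The minimum $N(\omega)$ of (3) is nondecreasing, and, by uniqueness, $v\ne0$ exactly when $N<1$. This holds for $\omega<\omega_c$, where a small $v$ proportional to the lowest eigenfunction of $H_0-3Q^2$ lowers (3). So $v\neq0$ on an interval $1<\omega<\omega_*$, with $\omega_*\ge\omega_c$, and $\omega_*$ is finite by Eq. (6).

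On this interval, $-\omega$ is an eigenvalue of $H_0-3u^2-v^2$, whose potential tends uniformly to $-3Q^2$ as $\omega\to\omega_*$. Thus $\omega_*=\omega_c$. Moreover, $\Theta=2\langle uv\rangle/(M_u+M_v)$ is nonzero there, because $\hat u,\hat v>0$. This proves (i).

As $x_2\to0$, Eq. (5) gives $3I_{12}\to\omega_c^{1-\epsilon}$. The trial function $Q$ gives $\omega_c\ge(3-\epsilon)/(1-\epsilon)$. Together with Eq. (12), these facts prove (ii).

We turn to the slope of the asymmetric branch. On real even pairs $W=(a,b)$, the linearization $L$ of Eq. (2) has the quadratic form

$$L[W]=A[a]+B[b]-2\langle q(ua,vb)\rangle .$$

Consider the subspace $\mathcal W$ of codimension one formed by

$$a=-3yu+a_\perp,\qquad b=\frac{y}{cx}v+b_\perp,\qquad y\in\mathbb R .$$

Define $\xi,\eta\ge0$ by $\xi^2=\kappa H_1[a_\perp]/N_1$ and $\eta^2=0.308\,x^2H_\omega[b_\perp]/N_2$. By Eq. (10), $\|ua_\perp\|\le\sqrt U\xi$ and $\|vb_\perp\|\le\sqrt U\eta$. Let $\Delta=v^2/(cx)-u^2$, for which $\|\Delta\|^2=U(c^{-2}-1)\le0.09\,U$. Using $\langle(3u^2+v^2)vb_\perp\rangle=0$, we obtain

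$$\langle q(ua,vb)\rangle=-U(9-c^{-2})y^2+6y\Big\langle\Delta\Big(ua_\perp+\frac{1+3cx}{3+cx}vb_\perp\Big)\Big\rangle+\langle q(ua_\perp,vb_\perp)\rangle .$$

Equations (12)–(14) give

$$\frac{A[a]}{2U}-\xi^2\ge\Big(\frac{1+2.14x}{2\kappa}-\frac32\Big)\xi^2\ge(0.85+3x)\xi^2,\qquad \frac{B[b]}{2U}-\eta^2\ge\frac{2.95}x\eta^2 .$$

The second inequality for $A$ reduces to $0.06-0.384x+0.9x^2\ge0$, which holds for all $x$. Altogether,

$$\frac{L[W]}{2U}\ge(|y|,\xi,\eta)\,\mathsf M\,(|y|,\xi,\eta)^T,\qquad\mathsf M=\begin{pmatrix}7.9&-0.9&-0.9\\-0.9&0.85+3x&-3\\-0.9&-3&2.95/x\end{pmatrix}.\tag{18}$$

For $0<x<1$ and $\mathsf e=(1,0,3/4)$, direct expansion yields

$$x\det\mathsf M=17.41975-6.7335x-2.43x^2>17.4(1-x),\qquad x\,\mathsf e\,(\mathrm{adj}\,\mathsf M)\,\mathsf e^T\le2.51+8.4x+17.4x^2 .\tag{19}$$

Thus $\mathsf M$ is positive definite, and $L$ is positive on $\mathcal W$. Since $L[(u,0)]=-2U$, the operator $L$ has exactly one negative direction and no kernel. Its essential spectrum is positive, so it is invertible. The implicit function theorem and (i) then make the branch smooth.

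We also need a bound on $\langle vb\rangle$. Let $h=\omega+k^n$ and $\rho=k^n/h$, and let an overbar denote the mean with weight $h\hat v^2dk$. The Cauchy–Schwarz inequality in the form $H_\omega$ gives

$$\langle vb_\perp\rangle^2\le\Big(H_\omega^{-1}[v]-\frac{M_v^2}{N_2}\Big)H_\omega[b_\perp]=\sigma\frac{M_v^2}{N_2}H_\omega[b_\perp],\qquad\sigma=\frac{\overline{\rho^2}-\bar\rho^{\,2}}{(1-\bar\rho)^2}.$$

With weight $dk/h$, the variable $\rho$ has the beta distribution with parameters $1/n$ and $1-1/n$. Our weight differs from this one by the nonincreasing factor $(h\hat v)^2$. Chebyshev's inequality thus gives $\bar\rho\le1/n\le1/4$ and $\overline{\rho^2}/\bar\rho\le(1+1/n)/2\le5/8$, whence $\sigma\le1/6$.

By Eq. (7), it follows that $\nu|\langle vb\rangle|\le2U(1-x)(|y|+\frac34\eta)$. Equations (18) and (19) then give

$$\nu^2\langle vb\rangle^2\le U(0.29+0.68x+1.04x^2)\,L[W],\qquad W\in\mathcal W.\tag{20}$$

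Let $W_*=L^{-1}(0,v)$ and $\chi=L[W_*]$. The $L$-product of $W_*$ with any $(a,b)$ is $\langle vb\rangle$. Both $W_*$ and $(-3u,v/(cx))$ lie in the $L$-orthogonal complement of $(u,0)$, where $L$ is positive. The Cauchy–Schwarz inequality for these two vectors, with $M_v=(1-\bar\rho)N_2/\omega\ge3N_2/(4\omega)$, bounds $\chi$ from below.

The plane spanned by $W_*$ and $(u,0)$ contains a nonzero $W\in\mathcal W$. On this plane $L$ is indefinite, so the reversed inequality $\langle vb\rangle^2\ge\chi L[W]$ holds, and Eq. (20) bounds $\chi$ from above. The two bounds are

$$\frac U{4\omega^2}\le\chi\le\frac U{\nu^2}(0.29+0.68x+1.04x^2).\tag{21}$$

The power is $P=2(n!)^{-1/n}N_Q(\beta-1)^{1-2\epsilon}M$, where $M=M_u+M_v=(1-\epsilon)N-\nu M_v$ by Eq. (4). Differentiation along the branch gives $dN/d\omega=2M_v$ and $dM_v/d\omega=-2\chi$. Since $\nu=2/(\beta-1)$, Eqs. (7) and (21) lead to

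$$\begin{aligned}(\beta-1)M\frac{d\ln P}{d\beta}&=(1-2\epsilon)\big[(1-\epsilon)N-2\nu M_v\big]-2\nu^2\chi\\&\ge\tfrac3{32}U(7+10cx+39x^2)-2\nu^2\chi\\&\ge U(0.076-0.47x+1.57x^2)>0.04\,U .\end{aligned}\tag{22}$$

This is the VK condition on the whole asymmetric branch. On the symmetric branch, $P\propto(\beta-1)^{1-2\epsilon}$. Also, $N\ge\|u^2\|+\|v^2\|\ge\sqrt{N/2}$ gives $N\ge1/2$, so Eq. (4) shows that $P\to\infty$ as $\beta\to\infty$.

Just above $\beta_{\rm cr}$, Eqs. (21) and (22) make both $M_v$ and $P-P_{\rm cr}$ comparable to $\beta-\beta_{\rm cr}$. Since $\widehat{uv}\ge0$,

$$\frac{\langle u^2v^2\rangle}{u(0)v(0)}\le\langle uv\rangle\le\sqrt{M_uM_v}.$$

The left-hand side is at least $0.958\sqrt{x_1x_2/\ell}\,/\gamma$, and $x_2\ge M_v$. Thus $|\Theta|$ is comparable to $\sqrt{M_v}$, which completes the proof of (iii).

Finally, we address stability, using the duality between action and energy ground states [20]. Let $d(\beta)$ be the least action, extended by zero to $\beta\le1$. It is continuous, and $d'=P$ for $\beta>1$. By (iii), for $P_0=P(\beta_0)$ the function $d(\beta)-\beta P_0$ has its only minimum at $\beta_0$, and it diverges as $|\beta|\to\infty$.

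For any complex pair $\psi$ with power $P_0$, define $\tilde\beta$ by $E+\tilde\beta P_0=\frac12\sum_j\int|\psi_j|^4d\tau$. The minimality in (3), or simply positivity if $\tilde\beta\le1$, gives

$$E\ge d(\tilde\beta)-\tilde\beta P_0\ge d(\beta_0)-\beta_0P_0 .\tag{23}$$

Equality holds only for the least-action soliton at $\beta_0$. Along any sequence minimizing $E$ at power $P_0$, Eq. (23) forces $\tilde\beta\to\beta_0$. The sequence therefore also minimizes (3), and is compact up to translations.

Equation (1) is globally well posed in the energy space, because $H^{n/2}$ is an algebra and $E$ and $P$ control the norm. The Cazenave–Lions argument [21] then shows that solutions starting close enough to the set of minimizers stay close to it for all $z$. This set consists of one translation-and-phase orbit, or of two orbits with opposite $\Theta$ that lie a positive distance apart. Each orbit is therefore stable.

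For the symmetric soliton at $\beta>\beta_{\rm cr}$, the real and imaginary parts of a small $v$ are governed by $H_\omega-3Q^2$ and $H_\omega-Q^2$. The first operator has a negative eigenvalue, while the second is bounded below by $\nu>0$. By the standard variational criterion [12,22], their product has a negative eigenvalue, which gives a real growth rate. This proves (iv).

In conclusion, the ground state of the Kerr coupler undergoes a single, continuous SSB transition for every pure even dispersion order $n\ge4$. For $n=4$, this proves the supercritical scenario found numerically in Ref. [11], and adds uniqueness, global minimality, and nonlinear stability at all powers. The quadratic dispersion, with its known subcritical bifurcation [2,3], is the only exception among the pure even orders.

The analysis does not cover the antisymmetric solitons of Ref. [11] or the branch they generate, which are excited states. Another remaining problem is to locate the fractional dispersion order at which the transition changes its type.

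**Data Availability.** No data were generated, and no simulations were performed.
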